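\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem*{MainResult}{Main Result}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\begin{center}
{\large\bf The generalized Pillai equation $\pm r a^x \pm s b^y = c$:\\
a short proof of the theorem of Scott and Styer}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $N$ count the representations of $c$ as $\pm ra^x\pm sb^y$ with $x,y\ge0$, where $a,b>1$ and $c,r,s>0$ are given integers. Scott and Styer proved that $N\le3$ outside finitely many effectively computable families, and that $N=3$ for infinitely many families. We give a short self-contained proof. It replaces their case analysis, and the lower bounds for linear forms in logarithms which they quote, by one congruence among the exponents and one integer determinant. When $\gcd(ra,sb)=1$ and $N>3$ we obtain $\max(a,b,r,s,x,y)<10^{14}$, in place of $2\cdot10^{15}$.
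\end{abstract}

\section{Introduction}

Fix integers $a,b>1$ and $c,r,s>0$. This paper concerns the number $N$ of quadruples of integers $(x,y,u,v)$, with $x,y\ge0$ and $u,v\in\{0,1\}$, such that
\begin{equation}\label{main}
(-1)^u ra^x+(-1)^v sb^y=c.
\end{equation}
For the history of the equation see \cite{W}. The results closest to ours are these:

(A) If $\gcd(ra,sb)=1$, at most three solutions have $(u,v)=(0,1)$ and $x,y\ge1$ (He and Togb\'e \cite{HT}, after Shorey \cite{Sh} and Le \cite{Le}).

(B) If $\gcd(ra,sb)=1$, at most two solutions have $x,y\ge1$, apart from finitely many effectively computable cases (Scott and Styer \cite{SS1}).

(C) With no side conditions, $N\le3$ apart from finitely many effectively computable families (Scott and Styer \cite{SS2}).

(D) Up to symmetry and passage to subsets, there are nine exceptional families (Scott and Styer \cite{SS3}, by a computer search which starts from the bounds behind (C)).

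Our purpose is to give a simpler proof of (C); we do not redo the search in (D). To state (C) precisely we need some notation.

We record a solution by its two signed terms
$$U=(-1)^u ra^x,\qquad V=-(-1)^v sb^y,\qquad\text{so that}\quad U-V=c.$$
The map $(U,V)\mapsto(-V,-U)$ interchanges the roles of $(a,r,x)$ and $(b,s,y)$. This is what ``by symmetry'' refers to below.

\begin{Observation}
Each of $U$ and $V$ determines the solution. So at most two solutions share a value of $x$, and two such solutions have opposite values of $U$. The same holds for $y$ and $V$. Since $c\ne0$, no two solutions share both $x$ and $y$.
\end{Observation}

\begin{Observation}
Distinct solutions satisfy $U_j-U_i=V_j-V_i\ne0$. Hence, if $x_i\le x_j$ and $U_i$ is prime to $sb$, then $\min(|V_i|,|V_j|)$ divides the nonzero integer $U_j/U_i-1$.
\end{Observation}

The following terms are those of \cite{SS2}. A {\it set of solutions} $(a,b,c,r,s;x_1,y_1,\dots,x_N,y_N)$ consists of an equation (\ref{main}) and $N\ge3$ of its solutions, not necessarily all of them. Its {\it associate} is its image under the symmetry above. Two sets of solutions, with parameters $(a,b,c,r,s)$ and $(a',b',c',r',s')$, lie in the same {\it family} if $a$ and $a'$ are powers of one integer, $b$ and $b'$ are powers of one integer, and multiplication by $c'/c$ carries the pairs $(ra^{x_i},sb^{y_i})$ of the first set onto those of the second. A set of solutions is in {\it basic form} if $\gcd(r,sb)=\gcd(s,ra)=1$, $\min x_i=\min y_i=0$, and $a$ and $b$ are not perfect powers.

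\begin{Lemma}
Each family has a member in basic form.
\end{Lemma}

\begin{proof}
Start from any member. Replace $a$ and $b$ by the least positive integers of which they are powers, absorb $a^{\min x_i}$ into $r$ and $b^{\min y_i}$ into $s$, and then divide $c$, $r$, $s$ by $\gcd(r,s)$. Suppose a prime $p$ now divides $a$ and $s$. Then $p\nmid r$, so a solution with $x=0$ gives $p\nmid c$. By Observation 1 some solution has $x>0$, and it gives $p\mid c$. Therefore $\gcd(a,s)=1$, and by symmetry $\gcd(b,r)=1$.
\end{proof}

\begin{MainResult}[Scott and Styer]
There is a finite, effectively computable list of basic forms such that every set of more than three solutions to (\ref{main}) lies in the family of one of them.

There are infinitely many basic forms for which (\ref{main}) has exactly three solutions.
\end{MainResult}

This follows from Lemma 1 and Theorems 1, 2 and 3, proved in Sections 3, 4 and 5. These theorems also contain the three theorems of \cite{SS2}, with a smaller numerical bound.

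The proof in \cite{SS2} uses eighteen lemmas, Matveev's bound for linear forms in three logarithms, Mignotte's bound for two logarithms, and results from four earlier papers, among them (B). The proof below has four lemmas and quotes nothing beyond the basic properties of the $p$-adic logarithm. There are two savings. First, a congruence among the exponents (Lemma 3) bounds $c$ by a fixed power of the largest exponent, whatever the signs and the order of the $y_i$. This removes the need to classify sets of three solutions. Second, we read (\ref{main}) modulo $a^x$ instead of in the real numbers. Only the two numbers $b$ and $c/s$ are then involved, and a crude estimate (Lemma 4), which we prove in full, is enough.

Several ideas are taken from \cite{SS2}, whose numbering we cite from the arXiv version. They are the plan of bounding all the parameters by the largest exponent, Lemma 1, the bounds $a^{x_3-x_2}\le Z$ and $s\le Z+1$ and the remarks on parity and on the size of $c$ in our Lemma 3 (Lemmas 13, 5 and 14 there), the proportionality of exponents in Case 1 of Section 3, and the examples in Section 5. Lemma 4 is a weak form of the estimates for two $p$-adic or $m$-adic logarithms of Bugeaud and Laurent \cite{BL} and Bugeaud \cite{Bu}. Its proof is a stripped-down version of Laurent's method of interpolation determinants \cite{La}, with a zero lemma of the kind used in \cite{LMN}. Such estimates have also been applied to $a^x+b^y=c^z$ by Miyazaki and Pink and by Miyazaki, Scott and Styer; see \cite{MSS} and its references.

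\section{Preliminary Lemmas}

Throughout this section $\gcd(ra,sb)=1$. We write $\nu_p$ for the $p$-adic valuation. The first lemma will let us assume that the values of $x$ are distinct.

\begin{Lemma}
Suppose that some two solutions share a value of $x$ and some two solutions share a value of $y$. Then $r,s\le2$, $c\le8$ and $a,b\le18$.
\end{Lemma}

\begin{proof}
By Observations 1 and 2, the two solutions $(U,V)$ with the same $x$ are $(c+t,\,t)$ and $(-c-t,\,-2c-t)$, where $t\mid2$. By symmetry, the two with the same $y$ are $(w,\,w-c)$ and $(2c-w,\,c-w)$, where $w\mid2$. In particular $r,s\le2$. If $c>8$, both
$$\frac{2c-w}{c+t}\qquad\text{and}\qquad\frac{2c+t}{c-w}$$
lie strictly between $1$ and $3$. The first is a power of $a$ and the second is a power of $b$, so $a=b=2$, which is excluded. Thus $c\le8$. The values $w$ and $2c-w$ of $U$ are neither equal nor opposite, so $a$ divides one of them, and $a\le18$. By symmetry $b\le18$.
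\end{proof}

\begin{Lemma}
Suppose there are four solutions with $0=x_1<x_2<x_3<x_4$, and let $Z\ge\max y_i$. Then $y_2\ne y_3$, $c<ra^{x_3}$, and
$$a^{x_3-x_2}\le Z,\qquad a^{x_2}\le2Z,\qquad \max(b,r,s)\le4Z+5.$$
\end{Lemma}

\begin{proof}
Put $Q=a^{x_2}$, $A=U_3/U_2$ and $A'=U_4/U_3$. If $a$ is even, then every $V_i$ is odd, so $c=U_2-V_2$ is odd and $r=|V_1+c|$ is even. Hence in all cases
\begin{equation}\label{ra}
ra\ge r+2.
\end{equation}
So $|U_2|\ge3$. As $U_2$ is prime to the $V_i$ and divides $V_3-V_2$ and $V_4-V_3$, we cannot have $V_3=-V_2$ or $V_4=-V_3$. Thus $y_2\ne y_3$ and $y_3\ne y_4$.

\medskip
{\it Step 1: a congruence.}
Let $p$ be a prime dividing $a$, so that $p\nmid bcs$. Let $\Log$ be the $p$-adic logarithm, the homomorphism $\mathbb Z_p^\times\to\mathbb Q_p$ given by the usual series on $1+p\mathbb Z_p$; it vanishes at $-1$. For $i=2,3,4$ we have $\pm sb^{y_i}/c=1-U_i/c$, and therefore
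\begin{equation}\label{log}
\Log(s/c)+y_i\Log b=-\frac{U_i\theta_i}{c},\qquad
\theta_i=1+\sum_{j\ge2}\frac{U_i^{j-1}}{jc^{j-1}}.
\end{equation}
For $j\ge2$ the number $rU_i^{j-2}/j$ is a $p$-adic integer. Indeed $\nu_p(j)\le j-2$ if $p$ is odd, while if $p=2$ then $\nu_2(j)\le j-1$ and $r$ is even. Since $rQ\mid U_i$, it follows that $\theta_i\equiv1\pmod{Q\mathbb Z_p}$.

By (\ref{log}), the three points $(y_i,U_i\theta_i)$ are collinear:
$$(y_4-y_3)U_2\theta_2=(y_4-y_2)U_3\theta_3-(y_3-y_2)U_4\theta_4.$$
Dividing by $U_3$ and putting $m=(y_4-y_3)/A$, we get
$$m\theta_2=(y_4-y_2)\theta_3-(y_3-y_2)A'\theta_4.$$
So $m\in\mathbb Z_p$ for every $p\mid a$, and $m$ is a nonzero integer. This gives $2\le|A|\le Z$. The same equation shows that
\begin{equation}\label{cong}
m\equiv y_4-y_2\pmod Q\qquad\text{if } Q\mid A'.
\end{equation}

\medskip
{\it Step 2: the bound for $Q$.}
Observation 2 gives
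\begin{equation}\label{mins}
\begin{gathered}
\min(|V_1|,|V_2|)\le Q+1,\qquad \min(|V_2|,|V_3|)\le Z+1,\\
\min(|V_3|,|V_4|)\le|A'|+1.
\end{gathered}
\end{equation}
By the first of these, $c\le rQ+Q+1$. By (\ref{ra}), $|U_3|\ge(r+2)Q$. Hence $|U_3|-c\ge Q-1>0$, and so $|V_3|\ge Q-1$ and $|V_4|\ge Q-1$.

Suppose $Q>2Z$, so that $Q>4$. Then $|V_3|>Z+1$, and the second inequality in (\ref{mins}) gives $y_2<y_3$. The third gives $|A'|\ge Q-2>Q/2$. As $|A'|$ and $Q$ are powers of $a$, this means that $Q\mid A'$. It follows that $|V_4|\ge Q|U_3|-c>|U_3|+c\ge|V_3|$, so $y_3<y_4$. Now $|m|<y_4-y_2\le Z$, whence
$$0<y_4-y_2-m<2Z<Q.$$
This contradicts (\ref{cong}). Thus $Q\le2Z$.

\medskip
{\it Step 3: the bounds for $b$, $r$, $s$.}
From (\ref{mins}), $s\le Z+1$. The differences between $V_1$, $V_2$, $V_3$ are those between $U_1$, $U_2$, $U_3$. So they are multiples of $r$, with absolute values between $|U_2|/2$ and $(Z+1)|U_2|$. Rename $V_1,V_2,V_3$ as $V,V',V''$ with $|V|\le|V'|\le|V''|$. Then $|V'|\ge|U_2|/4$, and the integer $\rho=V''/V'$ satisfies
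$$r\mid\rho-1,\qquad 0<|\rho-1|\le4(Z+1).$$
Hence $r\le4Z+4$, and $b\le|\rho|\le4Z+5$ unless $\rho=-1$. If $\rho=-1$, then $r\le2$ and $|V|<|V'|$, so $y_1$ and $y_2$ are not both zero. In that case $b-1\le|V_2-V_1|\le r(Q+1)\le4Z+2$.
\end{proof}

\section{The case $\gcd(a,b)>1$}

\begin{Theorem}
When $\gcd(a,b)>1$, every set of more than three solutions to (\ref{main}) lies in the family of one of the following basic forms or of its associate:
\begin{align*}
&(2,2,3,1,1;\,0,1,0,2,1,0,2,0),\\
&(6,2,8,1,7;\,0,0,1,1,2,2,3,5),\\
&(2,2,4,3,1;\,0,0,1,1,2,3,2,4).
\end{align*}
\end{Theorem}

\begin{proof}
By Lemma 1 we may take the set to be in basic form. Let $p$ be a prime dividing $a$ and $b$; then $p\nmid rs$.

Suppose $p\nmid c$. Then each solution has $x=0$ or $y=0$. By Observation 1 there are exactly four solutions, two with $x=0<y$ and two with $y=0<x$. By Observation 2, the smaller $|V|$ in the first pair divides $2$. It is a multiple of $sb$, so it equals $2$, and $s=1$, $b=2$. By symmetry $r=1$, $a=2$. The values of $|V|$ in the first pair are then $c-1$ and $c+1$, so $c=3$. This gives the first form listed.

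Now suppose $e=\nu_p(c)\ge1$. Then $x=0$ if and only if $y=0$, so one solution is $(U_0,V_0)=(\pm r,\pm s)$. Write each of the others, of which there are at least three, as $(\alpha U_0,\beta V_0)$, where $\alpha=\pm a^x$, $\beta=\pm b^y$ and $x,y\ge1$. By Observation 2,
\begin{equation}\label{slope}
\frac{\alpha-1}{\beta-1}=\frac{V_0}{U_0}=\pm\frac sr.
\end{equation}
So a single pair $(\alpha,\beta)$ determines $a$, $b$, $r$, $s$ and $c=|U_0-V_0|$. Since $\alpha U_0-\beta V_0=c$, each pair is of one of three kinds:
\begin{center}
\begin{tabular}{ll}
{\it balanced}: & $\nu_p(\alpha)=\nu_p(\beta)\le e$,\\
{\it left}: & $\nu_p(\alpha)=e<\nu_p(\beta)$,\\
{\it right}: & $\nu_p(\beta)=e<\nu_p(\alpha)$.
\end{tabular}
\end{center}

{\it Case 1: two pairs are balanced.}
Their exponents $(x,y)$ are proportional, so the pairs are $(\pm A^n,\pm B^n)$ and $(\pm A^{n+d},\pm B^{n+d})$, where $n,d\ge1$ and $A,B>1$ are powers of $a,b$. Since $c\le r+s$, we have $|rA^k-sB^k|=c$ for $k=n$ and $k=n+d$. Hence $A\ne B$. As $p$ divides both, we may assume by symmetry that $A\ge B+2$. Now
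$$rA^n(A^d-B^d)=(rA^{n+d}-sB^{n+d})-B^d(rA^n-sB^n)\le c(B^d+1).$$
By (\ref{slope}), $s/r\le(A^n+1)/(B^n-1)$, so $c\le r+s<2rA^n/(B^n-1)$. Therefore
$$(A^d-B^d)(B^n-1)<2(B^d+1).$$
If $d\ge2$, the left side is at least $(4B^{d-1}+4)(B-1)\ge2B^d+4$. If $d=1$ and $n\ge2$, it is at least $2(B^2-1)\ge2(B+1)$. So $n=d=1$, the pairs are $(\alpha,\beta)$ and $(\pm\alpha^2,\pm\beta^2)$, and (\ref{slope}) gives
$$\frac{\pm\alpha^2-1}{\alpha-1}=\frac{\pm\beta^2-1}{\beta-1}.$$
Two plus signs give $\alpha=\beta$, contrary to $A\ne B$. Two minus signs give $(\alpha-1)(\beta-1)=2$, which is false modulo $p$. So the signs differ. Dropping the assumption $A>B$, we may put the plus sign on the left, and then $\alpha+1=-\beta-1-2/(\beta-1)$. Hence $(\alpha,\beta)=(-6,2)$ or $(-6,3)$.

\medskip
{\it Case 2: there are a left pair $(\alpha,\beta)$ and a right pair $(\alpha',\beta')$.}
Here $|\alpha'|\ge2|\alpha|$, so
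$$|\alpha'-1|\ge2|\alpha|-1\ge|\alpha|+1\ge|\alpha-1|,$$
with equality throughout only for $\alpha=-2$, $\alpha'=4$. In the same way $|\beta-1|\ge|\beta'-1|$, with equality only for $\beta'=-2$, $\beta=4$. By (\ref{slope}) both are equalities, so $(\alpha,\beta)=(-2,4)$.

\medskip
{\it Case 3: neither of the above.}
By symmetry we may assume that there is no right pair. Left pairs share their value of $x$, so there are exactly two left pairs $(\alpha,\beta)$ and $(-\alpha,\beta')$, with $|\beta'|\ge2|\beta|$, and exactly one balanced pair. The balanced pair has a different, hence smaller, value of $x$. So $e\ge2$, $|\alpha|\ge4$ and $|\beta|\ge8$. By (\ref{slope}),
$$\frac53\ge\frac{|\alpha+1|}{|\alpha-1|}=\frac{|\beta'-1|}{|\beta-1|}\ge\frac{2|\beta|-1}{|\beta|+1}\ge\frac53 .$$
Equality throughout forces $(\alpha,\beta)=(4,-8)$.

\medskip
The four pairs found give
$$(a,b,c,r,s)=(6,2,8,1,7),\ (6,3,9,2,7),\ (2,2,2,1,1),\ (2,2,4,3,1),$$
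with $e=3,2,1,2$. Every solution has $\min(x,y)\le e$. Trying these values shows that the second and third equations have only three solutions, and that the first and fourth have exactly the solutions listed in the theorem.
\end{proof}

\section{The case $\gcd(a,b)=1$}

A basic form with $\gcd(a,b)=1$ has $\gcd(ra,sb)=1$, and $c$ is determined by $a$, $b$, $r$, $s$ and any one solution. So the next theorem leaves only a finite search, and completes the first part of the Main Result.

\begin{Theorem}
If $\gcd(ra,sb)=1$ and (\ref{main}) has at least four solutions, then every solution satisfies
$$\max(a,b,r,s,x,y)<10^{14}.$$
\end{Theorem}

We need one more lemma.

\begin{Lemma}
Let $a\ge2$, $h\ge3$, $l\ge0$, $B$, $c$, $w$ be integers with
$$cw\ne0,\qquad |B|\ge2,\qquad B\equiv1\pmod a,\qquad \max(|B|,|c|,|w|,l)\le a^h.$$
If $wB^l+c$ is a nonzero multiple of $a^x$, then $x<6400h^4$.
\end{Lemma}

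\begin{proof}
Put
$$H=a^h,\quad L=10h,\quad R=80h^2,\quad K=640h^3,\quad n=KL=R^2=6400h^4,$$
and suppose that $x\ge n$. Then $a^n\le|wB^l+c|\le H^{l+2}$, so $l\ge n/h-2\ge R+L$. Let $\gamma=-c/w$, and consider the integer matrix with entries
$$w^{jL}\,(i+lj)^k\,(B^i\gamma^j)^\lambda\qquad(\text{where }0^0=1).$$
Its rows are indexed by $0\le i<R+L$, $0\le j<R$, and its $n$ columns by $0\le k<K$, $0\le\lambda<L$. We shall find a nonzero $n\times n$ minor which is too small for the power of $a$ dividing it.

\medskip
{\it Step 1: the columns are linearly independent.}
Otherwise there are nonzero polynomials $P_\lambda$ of degree less than $K$, indexed by a nonempty set $\Lambda\subseteq\{0,\dots,L-1\}$, such that
\begin{equation}\label{dep}
\sum_{\lambda\in\Lambda}P_\lambda(i+lj)\,(B^i\gamma^j)^\lambda=0
\end{equation}
for every row $(i,j)$. Let
$$D(T)=\det\bigl(P_\lambda(T+t)\,B^{t\lambda}\bigr)_{0\le t<|\Lambda|,\ \lambda\in\Lambda}.$$
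The leading coefficient of $D$ is the product of those of the $P_\lambda$ and the nonzero Vandermonde determinant $\det(B^{t\lambda})$. So $D\ne0$, and $\deg D<KL=R^2$. But for $0\le i,j<R$, the equations (\ref{dep}) for the rows $(i+t,j)$ say that the matrix defining $D(i+lj)$ annihilates the nonzero vector $((B^i\gamma^j)^\lambda)_{\lambda\in\Lambda}$. As $l\ge R$, this gives $R^2$ distinct zeros of $D$, a contradiction.

Choose $n$ rows with determinant $\Delta\ne0$.

\medskip
{\it Step 2: the size of $\Delta$.}
We have $i+lj<lR\le H^2$, so each entry has absolute value at most $H^{2(K-1)+(R+L)L+RL}$. Also $n!\le R^{2n}\le H^{2n}$. Hence
\begin{equation}\label{upper}
|\Delta|\le H^{n(2K+2RL+L^2)}.
\end{equation}

\medskip
{\it Step 3: the power of $a$ in $\Delta$.}
Write $z=i+lj$. Since $-c\equiv wB^l\pmod{a^n}$, the entry $z^kB^{i\lambda}(-c)^{j\lambda}w^{j(L-\lambda)}$ is congruent modulo $a^n$ to
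$$w^{jL}z^kB^{\lambda z}\equiv w^{jL}\sum_{t=0}^{n-1}(B^\lambda-1)^t\,z^k\binom zt .$$
Here $a^t$ divides $(B^\lambda-1)^t$. The polynomial $z^k\binom zt$ takes integer values, so it is an integer combination of the $\binom zd$ with $d\le k+t<K+t$. Let ${\bf e}_d$ be the column whose entries in the chosen rows are $w^{jL}\binom zd$. Then $a^K$ times any column of $\Delta$ has the form
$$\sum_{d=0}^{n-1}m_d\,a^d\,{\bf e}_d+a^n{\bf f},\qquad m_d\in\mathbb Z,\quad{\bf f}\in\mathbb Z^n.$$
Expand $a^{Kn}\Delta$ by linearity in each column. A nonzero term uses each ${\bf e}_d$ at most once, so it is divisible by $a^{0+1+\dots+(n-1)}$. Thus $a^{n(n-1)/2}\le a^{Kn}|\Delta|$. With (\ref{upper}) this gives
$$3200h^4-\tfrac12=\frac{n-1}2\le K+h(2K+2RL+L^2)=2880h^4+740h^3,$$
which is false for $h\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take any four solutions, and absorb $a^{\min x_i}$ into $r$ and $b^{\min y_i}$ into $s$, so that $\min x_i=\min y_i=0$. Let $Z$ be the largest of $2^{44}$ and the eight new exponents. We claim that, after using the symmetry if necessary,
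\begin{equation}\label{params}
a\le Z,\qquad\max(b,r,s)\le4Z+5,\qquad c\le Z^4,
\end{equation}
and that some integer $g\ge1$ satisfies
\begin{equation}\label{g}
b^g\equiv\pm1\pmod a,\qquad sb^g\le Z^4.
\end{equation}
If two of the $x_i$ are equal and two of the $y_i$ are equal, this follows from Lemma 2, with $g=\varphi(a)\le17$. Otherwise we may assume $0=x_1<x_2<x_3<x_4$. Lemma 3 then gives the first two bounds in (\ref{params}), and
$$\max(c,|V_2|,|V_3|)<2ra^{x_3}\le4Z^2(4Z+5)\le Z^4.$$
Since $V_2\equiv V_3\pmod a$, we can take $g=|y_3-y_2|$. This proves the claim.

Let $B=\pm b^g$, with the sign chosen so that $B\equiv1\pmod a$. Let $h$ be the least integer with $a^h\ge Z^4$. As $a\le Z$, we have $4\le h\le5\log_aZ$. Consider any one of the four solutions. Dividing $y$ by $g$ with remainder, we can write $V=wB^l$ with $0\le l\le Z$ and $0<|w|\le sb^g$. Then $wB^l+c=U$ is a nonzero multiple of $a^x$. Lemma 4 gives $x<4\cdot10^6(\log_aZ)^4$, and hence
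$$x\log_2a<4\cdot10^6(\log_2Z)^4.$$
Also $2^y\le ra^x+c\le2Z^4a^x$. Therefore
$$\max(x,y)<1+4\log_2Z+4\cdot10^6(\log_2Z)^4<Z.$$
For the last inequality, note that at $Z=2^{44}>1.7\cdot10^{13}$ the middle expression is less than $1.5\cdot10^{13}$, and that its ratio to $Z$ decreases from there on.

So all eight exponents are less than $Z$, which forces $Z=2^{44}$. By (\ref{params}), $\max(a,b,r,s)\le2^{46}+5<10^{14}$. The original $r$ and $s$ divide the new ones, and the original exponents exceed the new ones by at most $46$. So these too are less than $10^{14}$.
\end{proof}

\section{The case $N=3$}

\begin{Theorem}
Equation (\ref{main}) has exactly three solutions for infinitely many basic forms with $\gcd(ra,sb)=1$, and for infinitely many with $\gcd(a,b)>1$.
\end{Theorem}

\begin{proof}
We use special cases of (88) and (57) of \cite{SS2}. For positive $a\equiv10\pmod{36}$, consider
\begin{align*}
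&(a,\ 2a+1,\ a+1,\ 2,\ a-1;\ 0,0,\ 1,0,\ 2,1),\\
&(a,\ a^2-a,\ a^2,\ a^2-a-1,\ a+1;\ 0,0,\ 1,1,\ 3,2).
\end{align*}
These are sets of solutions: in the first, $c=r+s=ra-s=ra^2-sb$, and in the second, $c=r+s=sb-ra=sb^2-ra^3$. The first has $\gcd(ra,sb)=1$, since $a$ is even. The second has $a\mid b$, $r\equiv-1\pmod b$, $r\equiv1\pmod s$ and $\gcd(s,a)=1$. No base is a perfect power, because $\nu_2(a)=\nu_2(a^2-a)=\nu_3(2a+1)=1$. So both sets are in basic form, and different values of $a$ give different families. When $a>10^{14}$, Theorem 2 excludes a fourth solution for the first set, and Theorem 1 excludes one for the second.
\end{proof}

\end{document}
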